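\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bZ{{\mathbb Z}} \def\bP{{\mathbb P}} \def\bE{{\mathbb E}}
\def\sU{{\mathcal U}} \def\sL{{\mathcal L}}
\def\eps{\varepsilon}

\begin{document}

\title{A short proof of the volume bounds for the uniform spanning forest in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of the tail bounds of Barlow and J\'arai for the volume of a
tree of the Uniform Spanning Forest of $\bZ^d$, $d\ge5$, in Euclidean boxes and in intrinsic
balls, with the same exponents. Their analysis of conditioned walks is replaced by the ergodic
theorem and a Peierls count, both applied to simple random walk.
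\end{abstract}

\section{Introduction}

Pemantle \cite{Pem} constructed the Uniform Spanning Forest (USF) of $\bZ^d$ as a limit of
uniformly chosen spanning trees of finite graphs, and found that it is disconnected exactly when
$d\ge5$. Its branches are Loop-Erased Random Walks (LERWs), by Wilson's algorithm \cite{W,BLPS}.
A general reference is \cite{LP}.

Let $d\ge5$, let $\sU_0$ be the tree of the origin, $B_\sU(0,n)$ the ball of radius $n$ in this
tree, and $Q_N=[-N,N]^d\cap\bZ^d$. Barlow and J\'arai \cite[Theorems 4.1, 5.4 and 5.7]{BJ} proved that
\begin{align}
 \bP\big(|B_\sU(0,n)|\ge\lambda n^2\big)&\le C\exp(-c\lambda),\label{e:A}\\
 \bP\big(|Q_N\cap\sU_0|\le\lambda N^4\big)&\le C\exp(-c\lambda^{-1/3}),\label{e:B}\\
 \bP\big(|B_\sU(0,n)|\le\lambda n^2\big)&\le C\exp(-c\lambda^{-1/5}).\label{e:C}
\end{align}
The central estimate is \eqref{e:B}, which they obtain in every wired domain containing $Q_{4N}$.
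Hutchcroft \cite{H} extended quadratic volume growth to a large class of graphs. For the stretched
exponential bounds \eqref{e:B} and \eqref{e:C} we know of no proof other than that of \cite{BJ},
which is the one quoted in the recent work of Li, Liu and Peres \cite{LLP}.

We prove all three bounds, as Theorems \ref{T:ub}, \ref{T:box} and \ref{T:ball}. The outline for
the lower bounds comes from \cite{BJ}: the LERW from $0$ has capacity of order $m^2$ in many boxes
of side $m$, and cycle popping and a second moment estimate attach order $m^4$ vertices to it in a
positive fraction of these. Most of the work in \cite{BJ} goes into the first step. There the LERW
is revealed shell by shell, so that its continuation is generated by a walk conditioned to avoid
its past. Controlling this walk takes a separation lemma, three boundary Harnack estimates, a
one-point lower bound proved by a four-part path decomposition, and moment estimates for the capacity.

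None of these is needed here. A cut point of a simple random walk survives the loop erasure of
\emph{every} segment that contains it. The ergodic theorem therefore shows that, with probability
close to one, all loop-erased segments crossing a given box are large (Lemma \ref{L:one}). This is
a statement about an unconditioned walk, so the strong Markov property and a union bound turn it
into an exponential estimate (Proposition \ref{P:rich}). These two results and Proposition
\ref{P:vol} make up the proof of \eqref{e:B}.

We have not seen this argument elsewhere, but its ingredients are known. The use of cut times and
the ergodic theorem for LERW goes back to Lawler \cite{La80,La}. Cut points were used to bound the
length or capacity of LERW in \cite{BK,PR,MNS}, and Markering \cite{Mar} obtained a law of large
numbers for the capacity by ergodicity. The union bound is the usual coarse-grained Peierls
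argument. Lemma \ref{L:w}, which we need only for \eqref{e:A} and \eqref{e:C}, is Hutchcroft's
argument \cite[Sections 5 and 6]{H}, and Section \ref{S:ub} is an inductive form of the tree-graph
bounds of \cite{AN,BJ,H}. Lemma \ref{L:cut} is a version of the comparison with the forest wired
at a vertex; see \cite{LMS,LLP}.

\section{Notation}

Throughout $d\ge5$, and $k,m,n,N$ are positive integers unless stated otherwise.

\medskip\noindent
{\bf Sets and paths.} We write $|x|$ for the supremum norm,
$Q(z,r)=\{x\in\bZ^d:|x-z|\le r\}$ and $Q_r=Q(0,r)$. A nearest neighbour path $\gamma$ has
$|\gamma|$ steps, segments $\gamma[a,b]=(\gamma_a,\dots,\gamma_b)$, and chronological loop erasure
$\sL\gamma$. In set operations a path stands for its set of vertices.

\medskip\noindent
{\bf Random walk.} Under $\bP^x$, $S$ is a simple random walk from $x$, and $\bP=\bP^0$. Its
transition probabilities are $p_t(x,y)$, its exit time from $D$ is $\tau_D$, and $G_D(x,y)$ is the
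expected number of visits to $y$ before $\tau_D$. Put $G=G_{\bZ^d}$. The classical bound
$p_t(x,y)\le C(1+t)^{-d/2}$ (see \cite{La}) gives
\[
 \beta:=\sum_{t\ge0}(t+1)p_t(0,0)<\infty
\]
and, for all $x,z$ and $r\ge1$,
\begin{equation}\label{e:G}
 \sum_{y\in Q(z,r)}G(x,y)\le\sum_{t\ge0}\min\{1,Cr^d(1+t)^{-d/2}\}\le Cr^2 .
\end{equation}
Doob's inequality gives $\bP^x(\tau_{Q(x,m)}\le t)\le t/m^2$, and hence
\begin{equation}\label{e:exit}
 \bE^x\big(\tau_{Q(x,m)}\wedge m^2\big)\ge m^2/2 .
\end{equation}

\medskip\noindent
{\bf Forests.} For finite $D\subset\bZ^d$, let $\sU_D$ be the uniform spanning tree of $D$ with
$D^c$ wired to a root. Orienting it towards the root identifies it with a uniform choice among
the $Z(D)$ ways to draw an arrow from each $x\in D$ to a neighbour without forming a cycle. For
infinite $D$, the edge set $\sU_D$ is the weak limit of $\sU_{D\cap Q_M}$ as $M\to\infty$. When
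$\sU=\sU_D$, we write $\sU_0$ for the set of vertices joined to $0$ by a path of $\sU$ within $D$,
and $B_\sU(0,n)$ for those whose path has at most $n$ steps. We use three standard facts
\cite{W}, \cite[Section 5]{BLPS}, \cite[Chapters 4 and 10]{LP}.

\emph{Wilson's algorithm.} Take the vertices of $D$ in any order. From each, run a walk until it
hits $D^c$ or an earlier branch (forever, if it never does), and add its loop erasure as a new
branch. The result has the law of $\sU_D$. In particular, starting with $0$, the first branch is
\[
 L=\sL S[0,\tau_D],
\]
and given $L$ the other edges have the law of $\sU_{D\setminus L}$.

\emph{Cycle popping.} Let $D$ be finite, and place at each vertex an infinite stack of independent
uniform arrows. Whenever some top arrows form a cycle, remove them. Almost surely this terminates,
with a result that does not depend on the order of removal. The final top arrows have the law
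of $\sU_D$.

\emph{Kirchhoff's formula.} For finite $D$ and $x\in D$, the matrix-tree theorem and Cramer's rule give
\begin{equation}\label{e:K}
 Z(D\setminus\{x\})/Z(D)=G_D(x,x)/(2d).
\end{equation}

\medskip\noindent
{\bf Constants.} The letters $c,C$ stand for positive numbers determined by $d$. Only those with
a subscript keep their value.

\section{Two properties of the LERW}

We first count short loop-erased paths, and then show that $L$ is large in many boxes. The two
arguments are independent.

For a finite self-avoiding path $\gamma$ let
\[
 w(\gamma)=\sum_{t\ge0}\bP^{\gamma_0}\big(\sL S[0,t]=\gamma\big).
\]
At any stage of Wilson's algorithm, the conditional probability that the next branch is $\gamma$
is at most $w(\gamma)$.

\begin{lemma}\label{L:w}
The sum of $w(\gamma)$ over the paths with $|\gamma|\le n$ that start at a given vertex is at most
$Cn$. The same holds for the paths that end at a given vertex.
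\end{lemma}

\begin{proof}
Let $|\gamma|=\ell\le n$, and give each path of $t$ steps the weight $(2d)^{-t}$. The paths with
loop erasure $\gamma$ are obtained, each exactly once, by inserting at every $\gamma_i$ a closed
path $\omega_i$, possibly trivial, that avoids $\gamma_0,\dots,\gamma_{i-1}$. Thus
\begin{equation}\label{e:w}
 w(\gamma)=(2d)^{-\ell}\prod_{i=0}^{\ell}
 G_{\bZ^d\setminus\{\gamma_0,\dots,\gamma_{i-1}\}}(\gamma_i,\gamma_i).
\end{equation}
Choose one of these paths with probability proportional to its weight. The $\omega_i$ are then
independent, and their normalizing constants, the Green functions in \eqref{e:w}, are at least $1$.
So $|\omega_i|+1$ has mean at most $\beta$, and the whole path has mean length at most $2\beta n$.
By Markov's inequality,
\[
 w(\gamma)\le2\sum_{t\le4\beta n}\bP^{\gamma_0}\big(\sL S[0,t]=\gamma\big).
\]
Summing over $\gamma$ gives the first claim, and translation invariance gives the second.
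\end{proof}

Call a finite set $K$ \emph{sparse} if
\[
 \sum_{y\in K}G(x,y)\le4\beta^2\qquad\text{for all }x\in K,
\]
and let $\kappa(\Gamma)$ be the largest size of a sparse subset of $\Gamma$. This quantity takes
the place of capacity. Given $m$, a \emph{crossing at $z$} is a path in $Q(z,2m)$ that starts in
$Q(z,m)$ and ends at distance $2m$ from $z$. Given also $\delta>0$, a crossing $\gamma$ is
\emph{thin} if $\kappa(\gamma)<\delta m^2$. Define the stopping time
\[
 \sigma_z=\inf\{t:\ \sL S[s,t]\text{ is a thin crossing at $z$ for some }0\le s<t\}.
\]

\begin{lemma}\label{L:one}
For every $\eps>0$ there is $\delta>0$ such that $\bP^x(\sigma_z<\infty)\le\eps$ for all $m$ and
all $x,z\in\bZ^d$.
\end{lemma}

\begin{proof}
By the strong Markov property at the first visit to $Q(z,m)$ and a translation, we may assume
$x=0\in Q(z,m)$. Extend $S$ to a walk indexed by $\bZ$, with independent increments. Call $u$ a
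\emph{cut time} if $S_i\ne S_j$ whenever $i\le u\le j$ and $i<j$. Call it \emph{regular} if in addition
$\sum_{v\in\bZ}G(S_u,S_v)\le4\beta^2$. A cut time lies in no loop of $S$. So the points $S_u$, for
regular $u\in[s,t]$, are distinct, belong to $\sL S[s,t]$, and form a sparse set. That is, for all $s<t$,
\begin{equation}\label{e:reg}
 \kappa(\sL S[s,t])\ge\#\{\text{regular times in }[s,t]\}.
\end{equation}

We check that $\rho=\bP(0\text{ is regular})$ is positive. Let $q=\bP(0\text{ is a cut time})$.
The expected number of intervals $[i,j]\ni0$ with $S_i=S_j$, including $[0,0]$, is $\beta$. So
almost surely one of them is maximal under inclusion. A given $[i,j]\ni0$ is such a maximal interval
with probability $p_{j-i}(0,0)\,q$, and summing gives $1\le\beta q$. Also
\[
 \bE\sum_{v\in\bZ}G(0,S_v)=\sum_{v\in\bZ}\sum_{t\ge|v|}p_t(0,0)\le2\beta ,
\]
so Markov's inequality gives $\rho\ge1/\beta-1/(2\beta)>0$.

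Now choose $R$ large, then $\eta>0$ small, then $m_0$ large, so that for $m\ge m_0$ each of the
following fails with probability at most $\eps/3$:
\begin{itemize}
\item[(i)] $S$ does not visit $Q_{3m}$ after time $Rm^2$;
\item[(ii)] $|S_t-S_s|<m$ whenever $0\le s\le t\le Rm^2$ and $t-s\le\eta m^2$;
\item[(iii)] every subinterval of $[0,Rm^2]$ of length at least $\eta m^2$ contains at least
$\rho\eta m^2/2$ regular times.
\end{itemize}
For (i), the expected time spent in $Q_{4m}$ after time $Rm^2$ is at most $CR^{1-d/2}m^2$, while by
\eqref{e:exit} a visit to $Q_{3m}$ is followed by an expected time of at least $m^2/2$ in $Q_{4m}$.
So (i) fails with probability at most $CR^{1-d/2}$. For (ii), use tightness in Donsker's theorem.
For (iii), Birkhoff's theorem, applied to the increments of $S$, shows that almost surely $[0,t]$
contains $\rho t+o(t)$ regular times. The error is $o(m^2)$ uniformly in $t\le Rm^2$.

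Suppose that (i)--(iii) hold and that $\sL S[s,t]$ is a crossing at $z$, with $s\ge0$. Then
$S_t\in Q_{3m}$ and $|S_t-S_s|\ge m$, so $t\le Rm^2$ and $t-s>\eta m^2$. By \eqref{e:reg},
$\kappa(\sL S[s,t])\ge\rho\eta m^2/2$. Thus $\delta=\min\{\rho\eta/2,\,m_0^{-2}\}$ works for
$m\ge m_0$. For $m<m_0$ no crossing is thin, because a single point is sparse.
\end{proof}

From now on fix $\eps$ by $2\cdot19^d\sqrt\eps=e^{-1}$, and fix the corresponding $\delta$. Call
$\Gamma\subset\bZ^d$ \emph{$(k,m)$-rich} if there are at least $k/2$ disjoint boxes
$Q(z,3m)\subset Q_{9km}$ for which $\kappa(\Gamma\cap Q(z,2m))\ge\delta m^2$. Any superset of a
rich set is rich.

\begin{proposition}\label{P:rich}
Let $Q_{9km}\subset D\subset\bZ^d$, and let $\gamma$ be the part of $L$ up to its first exit from
$Q_{9km}$. Then $\gamma$ is $(k,m)$-rich with probability at least $1-e^{-k}$.
\end{proposition}

\begin{proof}
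We pick $k$ crossings out of $\gamma$. Put $a_1=0$ and $z_1=0$. For $j=1,\dots,k$, given $a_j$ and
$z_j$ with $\gamma_{a_j}\in Q(z_j,m)$, let
\begin{itemize}
\item $b_j$ be the first time after $a_j$ at which $\gamma$ is at distance $2m$ from $z_j$;
\item $a_{j+1}$ be the last time at which $\gamma$ is in $Q(z_j,8m)$;
\item $z_{j+1}$ be a point of $m\bZ^d$ within distance $m$ of $\gamma_{a_{j+1}}$.
\end{itemize}
Then $|z_{j+1}-z_j|\le9m$, so $Q(z_j,8m)\subset Q_{9km}$ for $j\le k$, and $\gamma$ ends outside
this box. Hence the times are well defined, $a_j<b_j<a_{j+1}$, and $\gamma[a_j,b_j]$ is a crossing at
$z_j$. For $i<j$ we have $a_j\ge a_{i+1}$, so $|\gamma_{a_j}-z_i|\ge8m$ and $|z_j-z_i|\ge7m$. The
boxes $Q(z_j,3m)$ are therefore disjoint. If $\gamma$ is not rich, at least $k/2$ of these crossings are thin.

Let $t_a$ be the time of the last visit of $S[0,\tau_D]$ to $L_a$. By the definition of loop erasure,
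$t_a$ increases with $a$, and $L[a,b]=\sL S[t_a,t_b]$. So if $\gamma$ is not rich, there are
$z_1=0,z_2,\dots,z_k\in m\bZ^d$ with $|z_{j+1}-z_j|\le9m$, and $J\subset\{1,\dots,k\}$ with
$|J|\ge k/2$, such that
\begin{equation}\label{e:event}
 \parbox{0.8\textwidth}{$S$ has segments, on disjoint time intervals and in the order of $j\in J$,
 whose loop erasures are thin crossings at $z_j$.}
\end{equation}
Fix $(z_j)$ and $J=\{j_1<j_2<\cdots\}$. Run $S$ until $\sigma_{z_{j_1}}$, then run the walk restarted
at that moment until its own time $\sigma_{z_{j_2}}$, and so on. On the event \eqref{e:event}, by
induction, the $i$th stage ends no later than the $i$th segment. By the strong Markov property and
Lemma \ref{L:one}, the probability that all stages end is at most $\eps^{k/2}$. There are at most
$19^{dk}2^k$ choices of $(z_j)$ and $J$, and $19^{dk}2^k\eps^{k/2}=e^{-k}$.
\end{proof}

\section{Upper bound on $|B_\sU(0,n)|$}\label{S:ub}

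Lemma \ref{L:w} lets us bound the moments of the volume one branch at a time.

\begin{theorem}\label{T:ub}
Let $0\in D\subset\bZ^d$ and $\sU=\sU_D$. For all $k\ge0$, $n\ge1$ and $\lambda>0$,
\[
 \bE\big(|B_\sU(0,n)|^k\big)\le C_1^k\,k!\,n^{2k},\qquad
 \bP\big(|B_\sU(0,n)|\ge\lambda n^2\big)\le2e^{-c\lambda}.
\]
\end{theorem}

\begin{proof}
Write $B=B_\sU(0,n)$. Start Wilson's algorithm with $0,y_1,\dots,y_k$, and let $T$ be the union of
their branches. The event $\{y_1,\dots,y_k\in B\}$ is determined by $T$. On this event each branch
contributes at most $n+1$ vertices to $T\cap B$. A further vertex $y$ lies in $B$ only if its branch
has at most $n$ steps and ends in $T\cap B$. So on this event, by Lemma \ref{L:w},
\[
 \sum_y\bP(y\in B\mid T)\le Cn\,|T\cap B|\le C_1(k+1)n^2 .
\]
Summing over $y_1,\dots,y_k$ gives $\bE|B|^{k+1}\le C_1(k+1)n^2\,\bE|B|^k$, which proves the first
bound. Consequently $\bE\exp(|B|/(2C_1n^2))\le2$, and Markov's inequality gives the second.
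\end{proof}

\section{Lower bounds on volumes}

We show that the forest attaches many vertices to any fixed rich set, and then apply this to $L$.

\subsection{The volume attached to a rich set}

\begin{proposition}\label{P:vol}
Let $Q_{9km}\subset D\subset\bZ^d$, and let $\Gamma$ be a fixed $(k,m)$-rich set. Let $V(\Gamma)$ be
the set of vertices joined to $\Gamma$, within $Q_{9km}$, by a path of at most $m^2$ edges of
$\sU_{D\setminus\Gamma}$. Then
\[
 \bP\big(|V(\Gamma)|\le c_1km^4\big)\le e^{-ck}.
\]
\end{proposition}

\begin{proof}
The event depends on finitely many edges, so we may take $D$ finite. Generate
$\sU_{D\setminus\Gamma}$ by cycle popping. Begin by popping, for each box $\Lambda=Q(z,3m)$ in the
definition of richness, all cycles contained in $\Lambda\setminus\Gamma$. This produces independent
forests $\sU_{\Lambda\setminus\Gamma}$. Let $V_\Lambda$ be the set of $y\in\Lambda$ from which the
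arrows of $\sU_{\Lambda\setminus\Gamma}$ lead to $\Gamma\cap\Lambda$ in at most $m^2$ steps. An arrow on a
path to $\Gamma$ is never popped, so $V_\Lambda\subset V(\Gamma)$. There are at least $k/2$ boxes, so
by the Chernoff bound for the binomial distribution it suffices to prove
\begin{equation}\label{e:onebox}
 \bP\big(|V_\Lambda|\ge cm^4\big)\ge c .
\end{equation}

\emph{First moment.} Take a sparse set $K\subset\Gamma\cap Q(z,2m)$ with $|K|\ge\delta m^2$, and let
$X$ count the times $t<\tau_\Lambda\wedge m^2$ with $S_t\in K$. Wilson's algorithm started at $y$
gives $\bP(y\in V_\Lambda)\ge\bP^y(X>0)$. Sparseness and the strong Markov property at the first visit
to $K$ give $\bE^yX\le4\beta^2\,\bP^y(X>0)$. By time reversal and \eqref{e:exit},
\[
 \mu:=\bE|V_\Lambda|\ge\frac1{4\beta^2}\sum_{y\in\Lambda}\bE^yX
 =\frac1{4\beta^2}\sum_{x\in K}\bE^x\big(\tau_\Lambda\wedge m^2\big)\ge\frac{\delta m^4}{8\beta^2}.
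\]

\emph{Second moment.} Run Wilson's algorithm for $\sU_{\Lambda\setminus\Gamma}$ from $x$, obtaining a
branch $\xi$, and then from $y$. If the walk from $y$ does not meet $\xi$, it produces the same branch
as it would have without $\xi$. Hence
\[
 \bP(y\in V_\Lambda\mid\xi)\le\bP(y\in V_\Lambda)+\sum_{u\in\xi}G(y,u).
\]
If $x\in V_\Lambda$, then $\xi$ has at most $m^2+1$ vertices. Summing over $x,y\in\Lambda$ and using
\eqref{e:G}, we get $\bE|V_\Lambda|^2\le\mu(\mu+Cm^4)\le C\mu^2$. The Paley--Zygmund inequality now gives
\eqref{e:onebox}.
\end{proof}

\subsection{Lower bound on $|Q_N\cap\sU_0|$}

\begin{theorem}\label{T:box}
Let $Q_N\subset D\subset\bZ^d$ and $\sU=\sU_D$. For all $\lambda>0$,
\[
 \bP\big(|Q_N\cap\sU_0|\le\lambda N^4\big)\le C\exp(-c\lambda^{-1/3}).
\]
\end{theorem}

\begin{proof}
Let $c_2=\min\{18^{-4}c_1,\,9^{-3}\}$. We may assume $\lambda\le c_2$. Put
$k=\lfloor(c_2/\lambda)^{1/3}\rfloor$, so that $\lambda\le c_2k^{-3}$. If $9k>N$, then
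$\lambda N^4<N<|Q_N\cap L|$, and the event is empty.

Otherwise put $m=\lfloor N/(9k)\rfloor\ge N/(18k)$, so that $\lambda N^4\le c_1km^4$. By Proposition
\ref{P:rich}, $L$ is $(k,m)$-rich with probability at least $1-e^{-k}$. Given $L$, the other edges
have the law of $\sU_{D\setminus L}$, and $V(L)\subset Q_N\cap\sU_0$. By Proposition \ref{P:vol}, the
probability in question is at most $e^{-k}+e^{-ck}$.
\end{proof}

\begin{remark}
The extension in \cite[Remark 5.10]{BJ}, where $Q_{4N}\subset D$ and $L$ is conditioned to end at a
given $v\notin D$, also follows. Let $h(x)=\bP^x(\tau_D<\infty,\,S_{\tau_D}=v)$. In the proof of
Proposition \ref{P:rich} we may require the last stage to end before $\tau_D$. It ends at a stopping
time at which $S\in Q_N$. So the conditioning multiplies the bound by at most $\max_{Q_N}h/h(0)$, which
is at most $C$ by the usual Harnack inequality \cite{La}. The rest of the proof is conditional on $L$.
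\end{remark}

\subsection{Lower bound on $|B_\sU(0,n)|$}

The set $V(L)$ need not lie in a small intrinsic ball, since $L$ may return to $Q_{9km}$ after a long
excursion. The next lemma allows us to discard all but an initial segment of $L$.

\begin{lemma}\label{L:cut}
Let $D$ be finite, let $\gamma$ be a self-avoiding path of $\ell$ steps in $D$ starting at $0$, and let
$E$ be a set of arrow configurations on $D\setminus\gamma$. Then
\[
 \bP\big(L[0,\ell]=\gamma,\ \sU_D|_{D\setminus\gamma}\in E\big)\le w(\gamma)\,\bP\big(\sU_{D\setminus\gamma}\in E\big).
\]
\end{lemma}

\begin{proof}
A configuration with $L[0,\ell]=\gamma$ is determined by its arrow at $\gamma_\ell$ and by its
restriction to $D\setminus\gamma$, which has no cycles. So the inequality holds with
$2d\,Z(D\setminus\gamma)/Z(D)$ in place of $w(\gamma)$. Removing $\gamma_0,\dots,\gamma_\ell$ in turn,
and using \eqref{e:K} and \eqref{e:w},
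\[
 2d\,\frac{Z(D\setminus\gamma)}{Z(D)}
 =(2d)^{-\ell}\prod_{i=0}^{\ell}G_{D\setminus\{\gamma_0,\dots,\gamma_{i-1}\}}(\gamma_i,\gamma_i)
 \le w(\gamma).\qedhere
\]
\end{proof}

\begin{theorem}\label{T:ball}
Let $\sU=\sU_{\bZ^d}$. For all $n\ge1$ and $\lambda>0$,
\[
 \bP\big(|B_\sU(0,n)|\le\lambda n^2\big)\le C\exp(-c\lambda^{-1/5}).
\]
\end{theorem}

\begin{proof}
The event depends on finitely many edges, so it suffices to prove the bound for $\sU_D$, uniformly over all
large boxes $D=Q_M$. Let $c_3=\min\{c_1/64,\,1/2\}$. We may assume $\lambda\le c_3$. Put
$k=\lfloor(c_3/\lambda)^{1/5}\rfloor$, so that $\lambda\le c_3k^{-5}$. If $2k^3>n$, then
$\lambda n^2<n$, and the event is empty because the ball contains $L[0,n]$. Otherwise put
$m=\lfloor\sqrt{n/(2k^3)}\rfloor$ and $N=9km$. Then
\[
 m^2\le n/2,\qquad N^2\le Cn/k,\qquad \lambda n^2\le c_1km^4 .
\]
The interval $[n/4,n/2]$ contains at least $cn$ integers. By Lemma \ref{L:w}, one of them, $\ell$, satisfies
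\begin{equation}\label{e:ell}
 \sum_{\gamma:\ \gamma_0=0,\ |\gamma|=\ell}w(\gamma)\le C .
\end{equation}

By \eqref{e:G} and Markov's inequality, a walk from any point makes more than $CN^2$ visits to $Q_N$
with probability at most $1/2$. Iterating with the strong Markov property, $S$ makes more than $\ell$
visits with probability at most $C\exp(-c\ell/N^2)\le Ce^{-ck}$. Outside this event $L[0,\ell]$ exits
$Q_N$. So by Proposition \ref{P:rich}, $L[0,\ell]$ is $(k,m)$-rich with probability at least $1-Ce^{-ck}$.

On $\{L[0,\ell]=\gamma\}$, the set $V(\gamma)$, formed with the arrows of $\sU_D$ on $D\setminus\gamma$,
lies in $B_\sU(0,\ell+m^2)\subset B_\sU(0,n)$. Lemma \ref{L:cut}, Proposition \ref{P:vol} and
\eqref{e:ell} therefore give
\[
 \bP\big(|B_\sU(0,n)|\le c_1km^4\big)
 \le Ce^{-ck}+\sum_{\substack{\gamma\text{ rich}:\\ \gamma_0=0,\ |\gamma|=\ell}}w(\gamma)\,e^{-ck}
 \le Ce^{-ck}.\qedhere
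\]
\end{proof}

\end{document}
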